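\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Holographic Roberge-Weiss Transitions and Global Analyticity in $\mu^2$: Defect Theories and the Sakai-Sugimoto Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Probe brane models with Roberge-Weiss transitions are known to be analytic in $\mu^2$ close to $\mu^2=0$. We find the full domain of analyticity for the chirally symmetric phase of the Sakai-Sugimoto model and for the D3-D7 and D3-D5 theories with massless quarks. The pressure of each $\mathbb Z_N$ sector extends to the whole $\mu^2$ plane with one cut on the negative axis. The cut starts at a square root branch point, which fixes the radius of convergence exactly and lies beyond the maximal imaginary density at which earlier treatments stop. The discontinuity has a definite sign. It follows that the quark number susceptibilities alternate at all orders from the fourth on, and that Pad\'e approximants give convergent upper and lower bounds on the pressure at every real $\mu$. For the Sakai-Sugimoto model we also prove that the chiral transition is a single analytic curve, strictly decreasing in $\mu^2$, with positive latent heat for both real and imaginary $\mu$. At large $N$ it meets each Roberge-Weiss line in exactly one triple point.
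\end{abstract}

\section{Introduction}

Gauge/gravity duality \cite{Maldacena} turns the thermodynamics of strongly coupled quarks into a problem about probe branes. The standard examples are the D3-D7 system \cite{KK}, the defect theories in which the flavours live in fewer dimensions than the glue \cite{DFO}, and the Sakai-Sugimoto model \cite{SS}. The chiral transition of the last of these was located numerically in \cite{ASY,PS}, and at real chemical potential in \cite{HT}.

On the lattice a real chemical potential is usually reached by Taylor expansion or by continuation from imaginary values \cite{lattice}. Both methods depend on singularities in the complex plane whose positions are not known in advance. Holographic models can be solved on both sides of $\mu^2=0$, so they are a natural place to ask how far such a continuation can go.

The phase diagram at imaginary chemical potential was obtained for the D3-D7 system by Aarts, Kumar and Rafferty \cite{AKR}, and for the Sakai-Sugimoto and defect models by Rafferty \cite{Raff}. These papers find first order lines and triple points numerically, and show that the models are analytic in $\mu^2$ for small $\mu^2$. Later work included backreaction \cite{BC,Ghoroku} and a different high temperature background \cite{IMM}. Separately, Kim and Liao \cite{KL} computed the Sakai-Sugimoto susceptibilities through tenth order and noticed that their signs alternate. The D3-D7 values given by Shi and Liao \cite{SL} through sixth order show the same pattern. To our knowledge the singularities, the radius of convergence and the signs at general order have not been determined.

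Our aim is to settle these questions and to prove the main features of the Sakai-Sugimoto phase diagram. Let $M=U_T/2\pi\alpha'$, where $U_T$ is the horizon radius, and let $z=\mu^2/M^2$. Within the classical probe approximation we establish the following.
\begin{enumerate}
\item The pressure of massless flavours on a black hole embedding is holomorphic for $z\notin(-\infty,-m_*^2]$ and singular at $z=-m_*^2$, where
\begin{equation}
m_*=\max_{0<\theta<\pi}\ \frac1n\int_0^\theta\left(\frac{\sin\theta}{\sin\phi}\right)^{1/n}d\phi .
\end{equation}
Here $n=3$, $2$ and $5/2$ for the D3-D7, D3-D5 and Sakai-Sugimoto models.
\item The susceptibilities obey $(-1)^j\chi_{2j}>0$ for all $j\ge2$, with the large order behaviour \eq{eq:large}.
\item Finitely many susceptibilities bound the pressure from both sides at every real $\mu$. The bounds converge geometrically, even where the Taylor series diverges; see \eq{eq:bound}.
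\item The chiral transition line of the Sakai-Sugimoto model is unique, analytic, strictly decreasing in $\mu^2$ and first order along its whole length.
\end{enumerate}
The route from a mapping property of the upper half plane to convergent Pad\'e approximants goes back to work on the anharmonic oscillator \cite{LMSW}. See \cite{BGM} for the general theory and \cite{Haensch} for recent applications to the coupling dependence of planar gauge theory. What is new here is the proof that the DBI equation of state has such a property.

Section \ref{sec:rw} recalls the origin of the Roberge-Weiss transitions. Section \ref{sec:gen} derives the first three results for the D3-D7 system and for any brane whose action has the same form. Sections \ref{sec:ss} and \ref{sec:def} deal with the Sakai-Sugimoto model and the defect theories, and we close with a discussion.

\section{Roberge-Weiss Transitions}\label{sec:rw}

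The partition function of an $SU(N)$ gauge theory with quark chemical potential $i\mu_I$ has period $2\pi T/N$ in $\mu_I$ \cite{RW}. In a black hole background the phase $\alpha$ of the Polyakov loop is the flux of the NS two-form through the Euclidean cigar. The adjoint fields give it a potential of order $N^2$ with minima at $\alpha=2\pi r/N$, $r\in\mathbb Z$ \cite{AW,Yee}. In the probe limit $N_f\ll N$ the phase stays at one of these minima, which we call a sector.

A flavour brane which reaches the horizon depends on $\mu_I$ and $\alpha$ only through
\begin{equation}
\omega=\mu_I/T-\alpha ,
\end{equation}
while the action of a Minkowski embedding, which stays outside the horizon, does not depend on $\omega$ \cite{AKR,Raff}. The Roberge-Weiss transitions are the crossings of neighbouring sectors at $|\omega|=\pi/N$.

A crossing makes the equilibrium pressure non-analytic, but it is not a singularity of either sector. The Taylor series at $\mu=0$ is that of the single sector $\alpha=0$, which is also the relevant sector for real $\mu$. This is the function we continue. The other sectors follow by setting $\mu=i\omega T$.

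\section{The D3-D7 System and its Relatives}\label{sec:gen}

\subsection{Brane Embedding}

For massless quarks the brane runs straight into the horizon. Let $u$ be the radial coordinate in units of $U_T$, and $A$ the time component of the worldvolume gauge field in units of $M$. The DBI grand potential density is
\begin{equation}\label{eq:action}
\Omega=\mathcal N U_T^{n+1}\int_1^\infty du\,u^n\sqrt{1-A'^2},\qquad A(1)=0,\quad A(\infty)=\nu\equiv\frac\mu M ,
\end{equation}
where $\mathcal N>0$ is independent of $T$ and $\mu$. The D7 brane has $n=3$. We allow any real $n>1$ and write $a=1/n$.

The first integral is $A'=d/\sqrt{u^{2n}+d^2}$, with $d$ the dimensionless density. Writing the renormalised pressure as $\mathcal NU_T^{n+1}p$, we have
\begin{equation}\label{eq:nu}
\nu=\int_1^\infty\frac{d}{\sqrt{u^{2n}+d^2}}\,du,\qquad
p=\lim_{\Lambda\to\infty}\left[\frac{\Lambda^{n+1}}{n+1}-\int_1^\Lambda\frac{u^{2n}\,du}{\sqrt{u^{2n}+d^2}}\right].
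\end{equation}
Differentiating both expressions with respect to $d$ gives $\partial_\nu p=d$. Since
\[
\partial_u\left(u\sqrt{u^{2n}+d^2}\right)=\frac{(n+1)u^{2n}+d^2}{\sqrt{u^{2n}+d^2}},
\]
we also recover the known closed form (see for example \cite{SL})
\begin{equation}\label{eq:p}
(n+1)\,p=\sqrt{1+d^2}+\nu d .
\end{equation}

With $z=\nu^2$ we define
\begin{equation}
F(z)=\frac d\nu=2\,\partial_zp=\sum_{j\ge0}F_jz^j,\qquad
\chi_{2j+2}\equiv\partial_\nu^{2j+2}p\,\big|_{\nu=0}=(2j+1)!\,F_j .
\end{equation}
Expanding \eq{eq:nu} in $d$ and inverting the series gives
\begin{equation}
F_0=n-1,\qquad F_1=\frac{(n-1)^4}{2(3n-1)} .
\end{equation}
This local inversion is what gives analyticity at small $\mu^2$. We need to invert $\nu(d)$ globally.

\subsection{The Potential}

At imaginary chemical potential the Euclidean field strength is real only for $|d|\le1$, and the Roberge-Weiss potential of \cite{AKR,Raff} ends there. We resolve this point by introducing an angle,
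\begin{equation}
d=-i\sin\theta,\qquad \nu=-im,\qquad z=-m^2 .
\end{equation}
The substitution $u^n=\sin\theta/\sin\phi$ in \eq{eq:nu} gives
\begin{equation}\label{eq:m}
m(\theta)=a\int_0^\theta\left(\frac{\sin\theta}{\sin\phi}\right)^ad\phi,\qquad
F=\frac{\sin\theta}m,\qquad p=\frac{\cos\theta-m\sin\theta}{n+1},
\end{equation}
and hence
\begin{equation}\label{eq:ode}
m'(\theta)=a\,(1+m\cot\theta).
\end{equation}
Near the origin $m$ is odd and holomorphic, with
\begin{equation}\label{eq:series}
(n-1)\,m(\theta)=\theta-\frac{\theta^3}{3(3n-1)}-\frac{(n-2)\,\theta^5}{15(3n-1)(5n-1)}+\dots
\end{equation}
Real $\mu$ corresponds to imaginary $\theta$. The real Euclidean solutions have $|\theta|\le\pi/2$ and end at
\begin{equation}
m_c=m(\pi/2)=\frac a2\,B\!\left(\frac{1-a}2,\frac12\right).
\end{equation}
By \eq{eq:ode}, $m'(\pi/2)=a\ne0$, so the pressure is analytic at $m_c$.

On $(0,\pi)$ the function $m$ is positive, and it vanishes at both ends. It increases on $(0,\pi/2]$, and at any critical point \eq{eq:ode} gives $m''=-am/\sin^2\theta<0$. There is therefore exactly one critical point $\theta_*$. It is a non-degenerate maximum, with
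\begin{equation}\label{eq:star}
\frac\pi2<\theta_*<\pi,\qquad m_*\equiv m(\theta_*)=-\tan\theta_*>m_c .
\end{equation}
To evaluate it one can use the identity $m(\pi-\psi)=2m_c\sin^a\psi-m(\psi)$ and the three terms shown in \eq{eq:series}. This gives the following approximate values, on which none of our proofs depends.
\begin{center}
\begin{tabular}{lcccc}
 & $n$ & $m_c$ & $\theta_*$ & $m_*$\\ \hline
D3-D5 & $2$ & $1.311$ & $2.17$ & $1.472$\\
Sakai-Sugimoto & $5/2$ & $0.911$ & $2.32$ & $1.080$\\
D3-D7 & $3$ & $0.701$ & $2.43$ & $0.868$
\end{tabular}
\end{center}

\subsection{Complex Chemical Potential}\label{sec:complex}

We now exclude all other singularities. Let $\mathbb H$ be the open upper half plane. For $\theta=x+iy\in\mathbb H$ define a branch of $(-i\sin\theta)^a$ by
\begin{equation}
g(\theta)=2^{-a}e^{-ia\theta}\left(1-e^{2i\theta}\right)^a ,
\end{equation}
with the principal power. Then
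\begin{equation}\label{eq:mg}
m(\theta)=a\,g(\theta)\int_0^\theta\frac{d\phi}{g(\phi)}
\end{equation}
continues \eq{eq:m} to $\mathbb H$. Because $a<1$, it is continuous up to the real axis and vanishes at multiples of $\pi$. At all other real points it is holomorphic. It obeys $m(-\bar\theta)=-\overline{m(\theta)}$.

Deforming the contour to run up the imaginary axis and back down to $\theta$, we obtain
\begin{equation}\label{eq:rep}
m(\theta)=ic\,g(\theta)-ia\int_0^\infty\frac{g(\theta)}{g(\theta+is)}\,ds,\qquad c=a\int_0^\infty\frac{ds}{\sinh^as}>0 .
\end{equation}
In particular
\begin{equation}\label{eq:inf}
m(\theta)=ic\,g(\theta)-i+o(1)\qquad(y\to\infty)
\end{equation}
uniformly in $x$, so that $|m|\to\infty$.

\subsubsection{A half strip}

Consider
\begin{equation}
S=\{\,|x|<x_n,\ y>0\,\},\qquad x_n=\frac\pi2\lceil n\rceil .
\end{equation}
Since $n>1$ we have $\pi/2\le ax_n<\pi$. We examine $m$ on the boundary of $S$, taking $x\ge0$ by symmetry.

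On a vertical line where $x$ is a multiple of $\pi/2$, the number $e^{2i\theta}$ is real and $g=|g|e^{-iax}$. The integrand in \eq{eq:rep} is then positive. On the side $x=x_n$ this gives
\[
\im m<c\,|g|\cos(ax_n)\le0 .
\]
On the real interval $j\pi<x<(j+1)\pi$ we have $g=|\sin x|^ae^{-i\pi a(j+1/2)}$. Splitting the integral \eq{eq:mg} at the multiples of $\pi$ gives
\[
\im m=-2m_c|\sin x|^a\sum_{l=1}^j\sin(\pi al).
\]
For $j\ge1$ and $x\le x_n$ this is negative, because $\pi aj<ax_n<\pi$. The remaining boundary points lie in $[-\pi,\pi]$ or are zeros of $m$. Thus
\begin{equation}\label{eq:bdy}
\text{on }\partial S,\text{ either }\im m<0\text{ or }m\in[-m_*,m_*].
\end{equation}

At a critical point of $m$ in $\mathbb H$, \eq{eq:ode} requires $m=-\tan\theta$. The tangent maps $\mathbb H$ into $\mathbb H$, so
\begin{equation}\label{eq:crit}
m'(\theta)\ne0\quad\text{whenever }\theta\in\mathbb H\text{ and }\im m(\theta)\ge0 .
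\end{equation}

\subsubsection{The inverse function}

Let $D=\{\theta\in S:\im m>0\}$. The preimage in $\bar S$ of a compact subset of $\mathbb H$ is closed. It is bounded by \eq{eq:inf}, and it avoids $\partial S$ by \eq{eq:bdy}. Hence $m:D\to\mathbb H$ is proper. By \eq{eq:crit} it is locally invertible, so it is a covering map. Since $\mathbb H$ is simply connected, each component of $D$ is mapped one to one onto $\mathbb H$.

One component contains the positive imaginary axis, on which $m=i\nu$ with $\nu>0$. Let $\Theta(m)$ be the inverse of $m(\theta)$ on this component. It is holomorphic on all of $\mathbb H$ and continues the physical solution.

Next let $m$ approach a real value $m_0$ from $\mathbb H$. By \eq{eq:inf}, $\Theta$ stays bounded. Its limit points form a connected set, since this set is the intersection of the closures of the images of shrinking half discs. They also lie in the countable set $\{\theta\in\bar S:m(\theta)=m_0\}$. There is thus a single limit point, and $\Theta$ extends continuously to the real axis. There are three cases.
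\begin{itemize}
\item On $(-m_*,m_*)$ the real inverse of $m:(-\theta_*,\theta_*)\to(-m_*,m_*)$ is analytic. Its complex extension agrees with $\Theta$ near $0$, and hence along the whole interval. So $\Theta$ is real there, and it continues by reflection to an odd function on $\mathbb C\setminus\big((-\infty,-m_*]\cup[m_*,\infty)\big)$.
\item For $|m_0|>m_*$, \eq{eq:bdy} places $\Theta(m_0)$ in the interior of $S$. By \eq{eq:crit}, $\Theta$ continues holomorphically through $m_0$ from above.
\item By continuity $\Theta(m_*)=\theta_*$. Using $m''(\theta_*)=-am_*/\sin^2\theta_*$, we obtain a convergent expansion in a square root,
\begin{equation}\label{eq:sqrt}
\Theta=\theta_*-\sqrt n\,\sin\theta_*\sqrt{1-m^2/m_*^2}+\dots
\end{equation}
The point $-m_*$ is its mirror image.
\end{itemize}

After setting $\theta=\Theta(m)$ in \eq{eq:m}, both $F$ and $p$ are even in $m$. We have therefore shown that \emph{for every $n>1$ the pressure is holomorphic on the cut plane $z\in\mathbb C\setminus(-\infty,-m_*^2]$}. From \eq{eq:sqrt} and \eq{eq:star},
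\begin{equation}\label{eq:edge}
F(z)=F(-m_*^2)+\frac{\sqrt n}{1+m_*^2}\sqrt{1+z/m_*^2}+\dots
\end{equation}
The end of the cut is a true branch point, so \emph{the Taylor series in $\mu$ has radius of convergence exactly $m_*M$}.

\subsection{Susceptibilities}

Standard singularity analysis \cite[chapter VI]{FS} applied to \eq{eq:edge} gives
\begin{equation}\label{eq:large}
\frac{\chi_{2j+2}}{(2j+1)!}=F_j=\frac{\sqrt n}{1+m_*^2}\binom{1/2}{j}m_*^{-2j}\left(1+\mathcal O(1/j)\right).
\end{equation}
To control every order we need the sign of the discontinuity. For the rest of this section we take $1<n\le3$, which includes all three models.

For $\tau>m_*^2$ write $\Theta(\sqrt\tau+i0)=x+iy$. This point lies in $S$, so $y>0$ and $x<x_n\le3\pi/2$. It cannot lie on the line $x=\pi/2$, where
\[
m(\pi/2+iy)=\cosh^ay\left(m_c+ia\int_0^y\frac{ds}{\cosh^as}\right)
\]
is not real. As $\tau$ increases from $m_*^2$ the point moves continuously from $\theta_*>\pi/2$. Hence $\pi/2<x<3\pi/2$ along the whole cut. Since $m=\sqrt\tau+i0$ corresponds to $z=-\tau-i0$, we find
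\begin{equation}
\rho(\tau)\equiv\frac1\pi\im F(-\tau+i0)=-\frac{\cos x\,\sinh y}{\pi\sqrt\tau}>0 .
\end{equation}

As $|z|\to\infty$ we have $y\to\infty$, and \eq{eq:inf} with $|d|=|g|^n$ gives $F=\mathcal O(|z|^{(n-1)/2})$. For $n=3$ we have $d=g^3$, so $F/z=c^{-3}+\mathcal O(|z|^{-1/2})$. Put $b=c^{-3}$ if $n=3$ and $b=0$ otherwise. Then $(F-F_0)/z-b$ decays as a power, and Cauchy's formula on a contour around the cut yields
\begin{equation}\label{eq:disp}
F(z)=n-1+bz+z\int_{m_*^2}^\infty\frac{\rho(\tau)\,d\tau}{\tau(\tau+z)} .
\end{equation}
Expanding in $z$,
\begin{equation}
(-1)^{j+1}F_j=b\,\delta_{j1}+\int_{m_*^2}^\infty\frac{\rho(\tau)}{\tau^{j+1}}\,d\tau>0,\qquad j\ge1 .
\end{equation}
We conclude that \emph{$\chi_2>0$ and $(-1)^j\chi_{2j}>0$ for every $j\ge2$}. The range of $n$ in \eq{eq:disp} is sharp, since for $n>3$ the function $F$ grows faster than $z$.

\subsection{Pressure due to Flavours}

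Integrating $\partial_zp=F/2$ gives
\begin{equation}\label{eq:Pi}
p=\frac1{n+1}+\frac{n-1}2\,z+z^2\,\Pi(z),\qquad
\Pi(z)=\frac12\int_0^1t\,\frac{F(tz)-F_0}{tz}\,dt .
\end{equation}
Insert \eq{eq:disp} and change variable to $s=t/\tau$. The result is
\begin{equation}
\Pi(z)=\int_0^{1/m_*^2}\frac{d\sigma(s)}{1+sz},\qquad \int s^jd\sigma=\frac{|F_{j+1}|}{2(j+2)},
\end{equation}
where $\sigma$ is a positive measure with infinitely many points in its support and total mass $F_1/4$.

We use a classical fact about such measures \cite[section 1.4]{Gautschi}. For each $J\ge1$ the first $J$ moments determine a quadrature rule which has positive weights, has its nodes in the interval, and is exact for polynomials of degree below $J$. It is the Gauss rule for even $J$ and the Radau rule with a node at $s=0$ for odd $J$. For a smooth function $f$, the integral minus the quadrature sum is a positive multiple of $f^{(J)}$ at some point of the interval.

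Applying this rule to $f(s)=1/(1+sz)$ gives a rational function $\Pi_J(z)$, which is a diagonal or subdiagonal Pad\'e approximant of $\Pi$. Let $p_J$ be \eq{eq:Pi} with $\Pi_J$ in place of $\Pi$. It is built from $p(0)$ and $\chi_2,\dots,\chi_{2J+2}$ alone. For $z>0$ the sign of $f^{(J)}$ is $(-1)^J$, which fixes the sign of $p-p_J$.

To bound its size, set $s=m_*^{-2}\sin^2(\psi/2)$ and use the Fourier series
\begin{equation}
\frac1{1+sz}=\frac{1-\eta}{1+\eta}\Big(1+2\sum_{j\ge1}\eta^j\cos j\psi\Big),\qquad
\eta(z)=\frac{\sqrt{1+z/m_*^2}-1}{\sqrt{1+z/m_*^2}+1}<1 .
\end{equation}
The terms with $j<J$ form a polynomial in $s$ of degree below $J$, on which the rule is exact. The sum of the remaining terms is at most $2\eta^J$ in modulus. Both $\sigma$ and the quadrature rule have mass $F_1/4$, so
\begin{equation}\label{eq:bound}
0<(-1)^J\big(p(z)-p_J(z)\big)\le F_1\,z^2\,\eta(z)^J\qquad\text{for all }z>0,\ J\ge1 .
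\end{equation}
The susceptibilities are fixed by the pressure between two Roberge-Weiss lines, however close these are. Equation \eq{eq:bound} reconstructs the pressure from them at every real chemical potential, with an explicit error.

\section{The Sakai-Sugimoto Model}\label{sec:ss}

Above the deconfinement temperature $T_d$ the background is the black D4 brane with $U_T=(4\pi T/3)^2R^3$ \cite{ASY}. In terms of $\lambda_5=g_5^2N=4\pi R^3/\alpha'$,
\begin{equation}
M=\tfrac29\lambda_5T^2 .
\end{equation}
The D8 and $\overline{\rm D8}$ branes are separated at the boundary by a distance $L$ along $x_4$. We use
\begin{equation}
X=x_4\sqrt{\frac{U_T}{R^3}},\qquad \ell=\frac{4\pi}3LT,\qquad \bar\mu=\frac{2\pi\alpha'L^2}{R^3}\,\mu=\ell^2\nu ,
\end{equation}
so that $\ell$ is the separation in $X$. The grand potential is
\begin{equation}\label{eq:ss}
\Omega=\mathcal NU_T^{7/2}\int du\,u^{5/2}\sqrt{1+(u^3-1)X'^2-A'^2}.
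\end{equation}
We compare the same two families as \cite{HT,Raff}. Black hole embeddings have constant $X$, preserve chiral symmetry and are described by \eq{eq:action} with $n=5/2$. Minkowski embeddings join the branes smoothly at $u_0>1$, have constant $A$ and break the symmetry. Phases with baryon or string sources \cite{BLL} are not included.

\subsection{D8 Embedding}

For a Minkowski embedding put $\sqrt{u^3-1}\,X'=\tan\phi$. The first integral of \eq{eq:ss} is
\begin{equation}
w(u)\sin\phi=\kappa,\qquad w(u)=u^{5/2}\sqrt{u^3-1},\qquad \kappa=w(u_0)>0 .
\end{equation}
The angle falls from $\pi/2$ at the tip to $0$ at the boundary. Using it as the integration variable gives
\begin{equation}\label{eq:ell}
\ell(\kappa)=2\int_0^{\pi/2}G\,d\phi,\qquad G=\frac{2u\sqrt{u^3-1}}{8u^3-5},
\end{equation}
where $G$ is evaluated at $w=\kappa/\sin\phi$. As a function of $w$, $G$ is algebraic, is regular for $w>0$, and vanishes at $0$ and $\infty$. Hence $\ell$ is analytic in $\kappa>0$ and tends to zero at both ends.

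Numerically $\ell(\kappa)$ has a single maximum \cite{Raff}. To prove this we adapt the idea that convolution with a log-concave function preserves unimodality \cite{Ibragimov}. Write $t=\log\kappa$, and let $\mathcal G(t)$ be $G$ at $w=e^t$. With $\sin\phi=e^{-s}$,
\[
\ell=2\int_0^\infty\mathcal G(t+s)K(s)\,ds,\qquad K(s)=(e^{2s}-1)^{-1/2}.
\]
In terms of the increasing variable $\xi=8u^3-5>3$, differentiation gives
\begin{equation}
\gamma\equiv\frac{\mathcal G'}{\mathcal G}=\frac{90-3\xi-\xi^2}{8\xi^2}.
\end{equation}
This function decreases for $\xi<60$. It has one zero, at $\xi=(\sqrt{369}-3)/2<60$, and is negative beyond it. Call the corresponding argument $t_0$. For $t\ge t_0$ it follows at once that $\partial_t\ell<0$.

For $t\le t_0$ we integrate by parts to obtain
\begin{equation}\label{eq:uni}
\frac{\partial_t\ell}{2\,\mathcal G(t)}=\int_0^\infty\left(\frac{\mathcal G(t+s)}{\mathcal G(t)}-1\right)|K'(s)|\,ds .
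\end{equation}
In this range $\gamma(t+s)<\gamma(t)$ for every $s>0$, so the right hand side strictly decreases with $t$. Thus $\partial_t\ell$ has at most one zero. It has at least one because $\ell$ vanishes at both ends. We denote this maximum by $\ell_s=\ell(\kappa_s)$. There are \emph{exactly two Minkowski embeddings for $\ell<\ell_s$ and none for $\ell>\ell_s$}.

\subsection{The Potential}

Let $\mathcal NU_T^{7/2}q$ be the pressure of a Minkowski embedding, with the same counterterm as in \eq{eq:nu}. The on-shell Lagrangian is $u^{5/2}/\cos\phi=u^{5/2}\cos\phi+\kappa X'$, so
\begin{equation}\label{eq:leg}
q+\frac{\kappa\ell}2=\lim_{\Lambda\to\infty}\left[\frac27\Lambda^{7/2}-\int_{u_0}^\Lambda u^{5/2}\sqrt{1-\kappa^2/w^2}\,du\right].
\end{equation}
The $\kappa$ derivative of the right hand side is $\ell/2$. This gives the usual force relation
\begin{equation}\label{eq:force}
\partial_\kappa q=-\frac\kappa2\,\partial_\kappa\ell .
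\end{equation}

Now introduce the normalised average along the brane, $\av f=\int_0^{\pi/2}f\sin\phi\,d\phi$. An integration by parts turns the right hand side of \eq{eq:leg} into $\frac27\av{u^{7/2}}$, while \eq{eq:ell} gives $\kappa\ell=2\av{wG}$. Combining these,
\begin{equation}\label{eq:q}
W\equiv\frac{\kappa\ell}4=\frac13\av{(u^3-1)h},\qquad \frac72\,q=W+\av h,\qquad h=\frac{3u^{7/2}}{8u^3-5}.
\end{equation}
In particular $q>0$. Also $q\to\infty$ as $\kappa\to\infty$, and by dominated convergence $q\to2/7$ as $\kappa\to0$.

By \eq{eq:force}, $q$ decreases along the branch $\kappa<\kappa_s$, so its value $q_s$ at $\ell_s$ satisfies
\begin{equation}\label{eq:qs}
0<q_s<\tfrac27 .
\end{equation}
Integrating $\partial_\ell q=-\kappa/2$ down from $\ell_s$ shows that the branch with larger $\kappa$ has the larger pressure at each $\ell$. From now on $q(\ell)$ refers to this branch. It is analytic on $(0,\ell_s)$ and decreases strictly from $\infty$ to $q_s$.

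\subsection{The Phase Diagram}

Black hole embeddings with real or imaginary chemical potential exist for $z\ge-m_c^2$. In this range $F>0$, so $p$ increases strictly with $z$. By \eq{eq:m} it starts at $-\frac27m_c<0$, equals $\frac27$ at $z=0$ and tends to infinity.

For each $\ell\in(0,\ell_s]$ the coexistence condition
\begin{equation}\label{eq:coex}
p(z)=q(\ell)
\end{equation}
therefore has exactly one solution $z_c(\ell)$, and chiral symmetry is restored for $z>z_c$. The function $z_c$ is strictly decreasing, and it is analytic for $\ell<\ell_s$. By \eq{eq:qs} it passes through zero at a unique $\ell_0<\ell_s$ and ends at $z_c(\ell_s)=-m_e^2$, with $0<m_e<m_c$. We write $T_0$ and $T_s$ for the temperatures corresponding to $\ell_0$ and $\ell_s$.

\subsubsection{The latent heat}

At fixed $\mu$ and $L$ we have $U_T\propto T^2$, $z\propto T^{-4}$ and $\ell\propto T$. On the line \eq{eq:coex} the latent heat is thus
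\begin{equation}
T\partial_T\left(P_{\rm BH}-P_{\rm Mink}\right)=2\,\mathcal NU_T^{7/2}\,\Delta,\qquad \Delta=W-zF(z).
\end{equation}
Differentiating $\bar\mu_c^2=\ell^4z_c(\ell)$ gives the Clausius-Clapeyron relation
\begin{equation}\label{eq:cc}
\partial_\ell\,\bar\mu_c^2=-\frac{4\ell^3\Delta}{F}.
\end{equation}
For $z\le0$ it is clear that $\Delta\ge W>0$.

For $z>0$ take $\nu,d>0$ and suppose that $\Delta=W-\nu d\le0$. By \eq{eq:p} and \eq{eq:q}, the coexistence condition reads $\sqrt{1+d^2}=\av h+\Delta$. Hence
\[
d^2\le\av h^2-1\le\av{h^2-1}.
\]
For $u\ge1$ we have $8u^3-5\ge3u^3$, so $0<h\le u^{1/2}$ and
\[
h-h^{-1}\le u^{1/2}-u^{-1/2}\le u-1\le\tfrac13(u^3-1).
\]
Multiplying by $h$ and averaging gives $\av{h^2-1}\le W$. Finally \eq{eq:nu} gives $\nu\le\frac23d$. Altogether
\[
W\le\nu d\le\tfrac23d^2\le\tfrac23W,
\]
which contradicts $W>0$. So $\Delta>0$ everywhere on the line.

We conclude that \emph{the chiral transition is first order along its whole length, and $T_c$ is a real analytic, strictly decreasing function of $\mu^2$ throughout $T_c<T_s$}. The physical part of the line is the part above $T_d$.

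\subsubsection{The triple points}

Take $T_d<T_0$, so that the deconfined phase with broken chiral symmetry exists. In a given sector $z=-(9\omega/2\lambda_5T)^2$. Suppose that
\begin{equation}\label{eq:largeN}
\frac{9\pi}{2N\lambda_5T_0}<m_e .
\end{equation}
This holds at large $N$ because $m_e$ is a pure number.

Since $p$ increases with $z$, the dominant black hole sector is the one with smallest $|\omega|$, so $|\omega|\le\pi/N$. At $\mu_I=(2r-1)\pi T/N$ two sectors with opposite non-zero densities are degenerate, which gives a first order line.

Now fix $|\omega|\le\pi/N$. For $T<T_0$ we have $q>\frac27\ge p$, so the Minkowski embedding dominates. On $[T_0,T_s]$ the difference $p-q$ increases strictly with $T$. It is non-positive at $T_0$, and by \eq{eq:largeN} it is positive at $T_s$. There is thus exactly one chiral transition for each $\mu_I$. In particular \emph{each Roberge-Weiss line ends in exactly one triple point}, whose temperature is the unique solution of
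\begin{equation}
p\left(-\Big(\frac{9\pi}{2N\lambda_5T}\Big)^2\right)=q\left(\frac{4\pi}3LT\right).
\end{equation}

Setting $z=0$ in \eq{eq:cc} expresses the curvature through zero density data,
\begin{equation}
\frac{T_c}{T_0}=1-\frac{3\,\bar\mu^2}{2\kappa_0\ell_0^5}+\mathcal O(\bar\mu^4),
\end{equation}
where $\kappa_0$ is the value of $\kappa$ at $\ell_0$. The values $LT_0\approx0.154$ and $1/u_0\approx0.736$ of \cite{ASY} give $\kappa_0\approx2.65$ and $LT_c\approx0.154-0.8\,\bar\mu^2$.\footnote{The coefficient in \cite{Raff} has magnitude $0.447$. The integral formula for $\bar\mu$ given there contains one power of $\ell\sqrt{u_0}\approx0.75$, where that of \cite{HT} and ours contain two. Rescaling $\bar\mu$ by this factor turns our coefficient into $0.44$.}

\subsection{Pressure due to Flavours}

The results of section \ref{sec:gen} apply to the chirally symmetric phase with $n=5/2$. The radius of convergence is
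\begin{equation}
\mu_*=\tfrac29\,m_*\lambda_5T^2\approx0.240\,\lambda_5T^2 ,
\end{equation}
and the sign pattern noticed in \cite{KL} holds at all orders. The exact susceptibilities of that paper give an independent check on the position and strength of the branch point:
\begin{center}
\begin{tabular}{lccc}
 & $\chi_6/5!$ & $\chi_8/7!$ & $\chi_{10}/9!$\\ \hline
values from \cite{KL} & $-0.0681$ & $0.0289$ & $-0.01547$\\
leading term of \eq{eq:large} & $-0.0672$ & $0.0288$ & $-0.01545$
\end{tabular}
\end{center}

Since $z_c\to\infty$ as $\ell\to0$, the Taylor series diverges on the low temperature part of the transition line. The approximants $p_J$ reach all of it. For $z>0$ each term $z^2/(1+sz)$ is increasing, so $\partial_zp_J\ge3/4$. For $\ell<\ell_0$ the equation $p_J(z)=q(\ell)$ then has one positive root $z_J$. Using \eq{eq:bound} with $F_1=81/208$,
\begin{equation}
0<(-1)^J(z_J-z_c)\le\tfrac{27}{52}\,z_c^2\,\eta(z_c)^J .
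\end{equation}
Given the $\mu$ independent Minkowski pressure, the susceptibilities at $\mu=0$ thus enclose the real transition line of \cite{HT} between curves which converge to it geometrically at each temperature.

\section{Defect Theories}\label{sec:def}

A codimension $k$ defect is described by D$(7-2k)$ probes in the black D3 brane geometry
\begin{equation}
ds^2=\frac{U^2}{R^2}\left(f\,dt_E^2+d\vec x^{\,2}\right)+\frac{R^2}{U^2}\frac{dU^2}f+R^2d\Omega_5^2,\qquad f=1-\frac{U_T^4}{U^4},
\end{equation}
with $U_T=\pi R^2T$ and $R^4=\lambda\alpha'^2$. For massless quarks the brane fills $3-k$ spatial directions and wraps an equatorial $S^{3-k}$. The time and radial metric components multiply to one, so the DBI action is \eq{eq:action} with
\begin{equation}
n=3-k,\qquad M=\tfrac12\sqrt\lambda\,T .
\end{equation}

\subsection{The $k=0$ and $k=1$ Cases}

Both cases lie in the range $1<n\le3$. The pressure is holomorphic in the cut plane, the susceptibilities alternate, and the bounds \eq{eq:bound} hold. The radii of convergence are
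\begin{equation}
\mu_*\approx0.434\sqrt\lambda\,T\quad(k=0),\qquad \mu_*\approx0.736\sqrt\lambda\,T\quad(k=1).
\end{equation}

\subsection{The $k=2$ Case}

Here $n=1$ and the gauge field grows logarithmically. Define the chemical potential by $A=\nu+d\log(u/\Lambda_0)+o(1)$, where $\Lambda_0$ is a subtraction scale in units of $U_T$. Integrating $A'=d/\sqrt{u^2+d^2}$ gives
\begin{equation}
\nu=d\,\log\frac{2\Lambda_0}{1+\sqrt{1+d^2}} .
\end{equation}
The susceptibility is $\chi_2=1/\log\Lambda_0$, and the vanishing coefficient found in \cite{Raff} corresponds to $\Lambda_0\to\infty$.

Whenever $\chi_2>0$, the function $\nu(d)$ rises from zero and returns to zero at finite real $d$. At its first stationary point $\partial_\nu^2p=\partial_\nu d$ diverges, so there is a singularity at real chemical potential. The condition $n>1$ in section \ref{sec:complex} therefore cannot be dropped.

\section{Discussion}

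For massless flavours in the Sakai-Sugimoto, D3-D7 and D3-D5 models, we have extended analyticity near $\mu^2=0$ to a cut plane whose end point is known exactly. Three scales appear along the imaginary axis. The equilibrium state changes sector at $\mu_I=\pi T/N$, the real Euclidean solution of a fixed sector ends at $m_cM$, and the pressure of that sector becomes singular at $m_*M$. Only the last limits the Taylor series, and it exceeds the first by a factor of order $NM/T$.

The branch point is not an equilibrium transition, and the cut is not a line of Lee-Yang zeros. A positive density of zeros at imaginary $\mu$ would give $\im F(-\tau+i0)<0$, which is the opposite of the sign we found.

For the Sakai-Sugimoto model the numerical phase diagrams of \cite{HT} and \cite{Raff} are parts of one analytic curve, and its order, monotonicity and triple points now follow without numerical input.

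All our statements concern the classical DBI action and the embeddings specified above. They omit backreaction and finite coupling effects, such as the worldsheet instantons which give Minkowski embeddings an exponentially small dependence on $\mu$ \cite{FL}. We have also not treated massive quarks in the defect theories, whose meson melting lines are known numerically \cite{AKR,Raff}. There the embedding depends on the density, so \eq{eq:ode} no longer holds, and the location of the complex singularities remains open.

\begin{thebibliography}{99}
\bibitem{Maldacena} J.~M.~Maldacena, \emph{The large $N$ limit of superconformal field theories and supergravity}, hep-th/9711200.
\bibitem{KK} A.~Karch and E.~Katz, \emph{Adding flavor to AdS/CFT}, hep-th/0205236.
\bibitem{DFO} O.~DeWolfe, D.~Z.~Freedman and H.~Ooguri, \emph{Holography and defect conformal field theories}, hep-th/0111135.
\bibitem{SS} T.~Sakai and S.~Sugimoto, \emph{Low energy hadron physics in holographic QCD}, hep-th/0412141.
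\bibitem{ASY} O.~Aharony, J.~Sonnenschein and S.~Yankielowicz, \emph{A holographic model of deconfinement and chiral symmetry restoration}, hep-th/0604161.
\bibitem{PS} A.~Parnachev and D.~A.~Sahakyan, \emph{Chiral phase transition from string theory}, hep-th/0604173.
\bibitem{HT} N.~Horigome and Y.~Tanii, \emph{Holographic chiral phase transition with chemical potential}, hep-th/0608198.
\bibitem{lattice} P.~de Forcrand and O.~Philipsen, \emph{The QCD phase diagram for small densities from imaginary chemical potential}, hep-lat/0205016; M.~D'Elia and M.~P.~Lombardo, \emph{Finite density QCD via imaginary chemical potential}, hep-lat/0209146.
\bibitem{AKR} G.~Aarts, S.~P.~Kumar and J.~Rafferty, \emph{Holographic Roberge-Weiss transitions}, arXiv:1005.2947.
\bibitem{Raff} J.~Rafferty, \emph{Holographic Roberge-Weiss transitions II: defect theories and the Sakai-Sugimoto model}, arXiv:1103.2315.
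\bibitem{BC} F.~Bigazzi and A.~L.~Cotrone, \emph{Holographic QCD with dynamical flavors}, arXiv:1410.2443.
\bibitem{Ghoroku} K.~Ghoroku, K.~Kashiwa, Y.~Nakano, M.~Tachibana and F.~Toyoda, \emph{Extension to imaginary chemical potential in a holographic model}, arXiv:2005.14416.
\bibitem{IMM} H.~Isono, G.~Mandal and T.~Morita, \emph{Thermodynamics of QCD from Sakai-Sugimoto model}, arXiv:1507.08949.
\bibitem{KL} K.-Y.~Kim and J.~Liao, \emph{On the baryonic density and susceptibilities in a holographic model of QCD}, arXiv:0906.2978.
\bibitem{SL} S.~Shi and J.~Liao, \emph{Conserved charge fluctuations and susceptibilities in strongly interacting matter}, arXiv:1304.7752.
\bibitem{LMSW} J.~J.~Loeffel, A.~Martin, B.~Simon and A.~S.~Wightman, \emph{Pad\'e approximants and the anharmonic oscillator}, Phys.\ Lett.\ B 30 (1969) 656.
\bibitem{BGM} G.~A.~Baker and P.~Graves-Morris, \emph{Pad\'e Approximants}, 2nd ed., Cambridge University Press (1996).
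\bibitem{Haensch} M.~Haensch, \emph{Positivity properties of observables in planar maximally supersymmetric Yang-Mills theory}, arXiv:2606.30368.
\bibitem{RW} A.~Roberge and N.~Weiss, \emph{Gauge theories with imaginary chemical potential and the phases of QCD}, Nucl.\ Phys.\ B 275 (1986) 734.
\bibitem{AW} O.~Aharony and E.~Witten, \emph{Anti-de Sitter space and the center of the gauge group}, hep-th/9807205.
\bibitem{Yee} H.-U.~Yee, \emph{Fate of $Z(N)$ walls in hot holographic QCD}, arXiv:0901.0705.
\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press (2009).
\bibitem{Gautschi} W.~Gautschi, \emph{Orthogonal Polynomials: Computation and Approximation}, Oxford University Press (2004).
\bibitem{BLL} O.~Bergman, G.~Lifschytz and M.~Lippert, \emph{Holographic nuclear physics}, arXiv:0708.0326.
\bibitem{Ibragimov} I.~A.~Ibragimov, \emph{On the composition of unimodal distributions}, Theory Probab.\ Appl.\ 1 (1956) 255.
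\bibitem{FL} T.~Faulkner and H.~Liu, \emph{Condensed matter physics of a strongly coupled gauge theory with quarks: some novel features of the phase diagram}, arXiv:0812.4278.
\end{thebibliography}

\end{document}
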